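\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\quo}{\twoheadleftarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gao, Li, Nies and Paolini that epimorphism between countable groups is a complete analytic quasi-order. The groups used are semidirect products of two abelian groups. A separate argument gives the same conclusion for torsion-free abelian groups, which answers a question of these authors.
\end{abstract}

\title[Epimorphism of countable groups is complete]{A short proof that the epimorphism relation among countable groups is a complete analytic quasi-order}
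\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The group operations on $\omega$ form a standard Borel space, so relations between countable groups can be compared by Borel reducibility. Isomorphism of countable groups is as complicated as isomorphism of countable graphs, by Friedman and Stanley~\cite{FS}. Louveau and Rosendal~\cite{LR} discovered that embeddability of countable graphs is a complete analytic quasi-order. The corresponding result for embeddability of torsion-free abelian groups is due to Calderoni and Thomas~\cite{CT}, and the one for epimorphism of graphs to Camerlo~\cite{Cam}.

Let $A\quo B$ mean that the group $A$ is a homomorphic image of the group $B$. Gao, Li, Nies and Paolini~\cite[Theorem~1.1]{GLNP} proved the following.

\begin{theorem}\label{main}
On the Borel space of countable groups, $\quo$ is a complete analytic quasi-order, and bi-epimorphism is a complete analytic equivalence relation.
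\end{theorem}

Their proof passes through pointed reflexive graphs and Coxeter groups. It relies on the structure theory of finite subgroups, parabolic subgroups and centralizers of involutions in such groups. Genevois and Paolini~\cite[Theorem~1.5]{GP} have since obtained the stronger property of invariant universality, which we do not address, by small cancellation over free products.

The reduction given here has one step, and needs no group theory beyond the definition of a semidirect product. We take a copy of $\Z/3\Z$ for each vertex of a graph and a copy of $\Z/5\Z$ for each edge, and let finitely supported assignments of signs to the vertices act on their sum. Vertices and edges then correspond to homomorphisms into $\{\pm1\}$. Pulling these back along an epimorphism gives an injective homomorphism of graphs. The groups are metabelian of exponent dividing $30$, so the theorem holds already for this class.

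The coding idea comes from Cherlin, van den Dries and Macintyre~\cite{CDM}, who interpreted graphs in profinite groups by means of dihedral groups and two odd primes; see \cite[Chapter~28]{FJ} and \cite[Section~2]{Ram}. Our group is in essence a finitely supported version of theirs. The point added here is that, for these countable groups, epimorphism matches injective homomorphism of graphs exactly. The only result we quote is Fact~\ref{LRfact}, on graphs, from the paper \cite{LR} on which \cite{GLNP} also rests.

The proof of Theorem~\ref{main} is complete at the end of Section~\ref{sec3}. Section~\ref{sec4}, which is independent of Section~\ref{sec3}, answers \cite[Question~1.2]{GLNP} on abelian groups.

\begin{theorem}\label{abelian}
Theorem~\ref{main} also holds on the Borel space of countable torsion-free abelian groups.
\end{theorem}

\section{Preliminaries}

Countable structures have domain $\omega$. Graphs are undirected and have no loops, and an edge is a two-element set of vertices. An analytic quasi-order (equivalence relation) is \emph{complete} if every analytic quasi-order (equivalence relation) on a standard Borel space Borel reduces to it.

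\begin{definition}
Let $\Gamma,\Delta$ be countable graphs. We write $\Gamma\preccurlyeq\Delta$ if some injection $\omega\to\omega$ takes edges of $\Gamma$ to edges of $\Delta$. We write $\Gamma\sqsubseteq\Delta$ if $\Gamma$ embeds in $\Delta$ as an induced subgraph.
\end{definition}

\begin{fact}[{\cite[Theorem~3.1]{LR}}]\label{LRfact}
The relation $\sqsubseteq$ on countable connected acyclic graphs is a complete analytic quasi-order.
\end{fact}

\begin{remark}\label{trees}
On these graphs $\preccurlyeq$ and $\sqsubseteq$ coincide. Indeed, two distinct non-adjacent vertices are joined by a path of length at least $2$. If an injective homomorphism sent them to adjacent vertices, the image of this path would close up to a cycle.
\end{remark}

\begin{observation}\label{borel}
Fix an enumerated countable group $H$. Suppose each countable graph $\Gamma$ is assigned an infinite subgroup $H_\Gamma\leq H$, and $\{\Gamma: h\in H_\Gamma\}$ is Borel for every $h\in H$. Listing $H_\Gamma$ in the order of the enumeration identifies it with a group on $\omega$. Since ``$h$ is the $k$-th element of $H_\Gamma$'' is a Borel condition on $\Gamma$, this group is a Borel function of $\Gamma$.
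\end{observation}

\section{The group theoretic construction}\label{sec3}

Let $P$ be the multiplicative group of functions $x\colon\omega\to\{\pm1\}$ that equal $1$ at all but finitely many places. For finite $s\subseteq\omega$, define a homomorphism $\chi_s\colon P\to\{\pm1\}$ by
\[
\chi_s(x)=\prod_{n\in s}x(n).
\]
Different sets $s$ give different homomorphisms $\chi_s$.

\begin{definition}
For a countable graph $\Gamma$, let $C_\Gamma$ consist of the singletons $\{n\}$, $n\in\omega$, and the edges of $\Gamma$. Put $p_s=3$ if $s$ is a singleton and $p_s=5$ if $s$ is an edge. Define
\[
N_\Gamma=\bigoplus_{s\in C_\Gamma}\Z/p_s\Z,\qquad G(\Gamma)=N_\Gamma\rtimes P,
\]
where $P$ acts by $(x\cdot a)(s)=\chi_s(x)\,a(s)$. Thus $(a,x)(b,y)=(a+x\cdot b,\,xy)$.
\end{definition}

We regard $N_\Gamma$ as a subgroup of $G(\Gamma)$, and extend $\chi_s$ to $G(\Gamma)$ by $\chi_s(a,x)=\chi_s(x)$. Then
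\begin{equation}\label{conj}
(gbg^{-1})(s)=\chi_s(g)\,b(s)\qquad (g\in G(\Gamma),\ b\in N_\Gamma,\ s\in C_\Gamma).
\end{equation}
Note that $N_\Gamma$ \emph{is the set of squares in} $G(\Gamma)$: the quotient $P$ has exponent $2$, and every element of $N_\Gamma$ has odd order.

\begin{theorem}\label{reduction}
For all countable graphs $\Gamma$ and $\Delta$,
\[
\Gamma\preccurlyeq\Delta\iff G(\Gamma)\quo G(\Delta).
\]
\end{theorem}

\begin{proof}
Let $f$ witness $\Gamma\preccurlyeq\Delta$. Then $s\mapsto f[s]$ is an injection $C_\Gamma\to C_\Delta$ with $p_{f[s]}=p_s$. Define $\varphi\colon G(\Delta)\to G(\Gamma)$ by $\varphi(a,x)=(a',x')$, where
\[
a'(s)=a(f[s]),\qquad x'(n)=x(f(n)).
\]
On each factor this is the projection onto a set of coordinates, so $\varphi$ is well defined and onto. Since $\chi_s(x')=\chi_{f[s]}(x)$, we have $(x\cdot b)'=x'\cdot b'$. Hence $\varphi$ is a homomorphism.

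\smallskip\noindent
For the converse, let $\varphi\colon G(\Delta)\to G(\Gamma)$ be an epimorphism. It maps the squares onto the squares, so $\varphi(N_\Delta)=N_\Gamma$.

\smallskip\noindent
\textbf{Claim.} For each $s\in C_\Gamma$ there is $u\in C_\Delta$ with $|u|=|s|$ and $\chi_s\circ\varphi=\chi_u$.

\smallskip\noindent
\emph{Proof of claim.} The standard generators $e_u$ ($u\in C_\Delta$) of $N_\Delta$ have images that generate $N_\Gamma$. So for some $u$ the coordinate $c=\varphi(e_u)(s)\in\Z/p_s\Z$ is nonzero. As $e_u$ has order $p_u$, we get $p_uc=0$. Hence $p_u=p_s$, that is, $|u|=|s|$. For $g\in G(\Delta)$ we have $ge_ug^{-1}=e_u^{\chi_u(g)}$. Apply $\varphi$ and read off the $s$-coordinate using \eqref{conj}:
\[
\chi_s(\varphi(g))\,c=\chi_u(g)\,c.
\]
Since $p_s$ is odd, $c\neq-c$. So the two signs agree.\hfill$\blacksquare$

\smallskip\noindent
By the claim for singletons, there is $f\colon\omega\to\omega$ with $\chi_{\{n\}}\circ\varphi=\chi_{\{f(n)\}}$ for all $n$. It is injective, because the $\chi_{\{n\}}$ are distinct and $\varphi$ is onto. If $s=\{m,n\}$ is an edge of $\Gamma$, the claim gives an edge $u$ of $\Delta$ with
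\[
\chi_u=\chi_s\circ\varphi=(\chi_{\{m\}}\circ\varphi)(\chi_{\{n\}}\circ\varphi)=\chi_{\{f(m),f(n)\}}.
\]
Thus $\{f(m),f(n)\}=u$ is an edge of $\Delta$, and $\Gamma\preccurlyeq\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The quasi-order $\quo$ is analytic, since ``$\varphi\in\omega^\omega$ is an epimorphism from $B$ to $A$'' is a Borel condition on $(A,B,\varphi)$. Let $\Omega$ be the complete graph on $\omega$. Then $G(\Gamma)$ is the infinite subgroup of $G(\Omega)$ formed by the pairs $(a,x)$ for which $C_\Gamma$ contains the finite support of $a$. So $\Gamma\mapsto G(\Gamma)$ is Borel by Observation~\ref{borel}. By Fact~\ref{LRfact}, Remark~\ref{trees} and Theorem~\ref{reduction}, the relation $\quo$ is complete.

Finally, an analytic equivalence relation is a symmetric analytic quasi-order. It therefore has a Borel reduction to $\quo$, and by symmetry the same map reduces it to bi-epimorphism.
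\end{proof}

\section{The epimorphism relation between torsion-free abelian groups is analytic complete}\label{sec4}

We turn a graph into a labelled tree, and the tree into a group. Marking subgroups by infinite divisibility is a classical technique, applied to trees by Hjorth~\cite{Hj} and by Downey and Montalb\'an~\cite{DM}. Recovering graph maps from homomorphisms of abelian groups is the theme of Prze\'zdziecki's functor~\cite{Pr}, used in \cite{CT}. To control surjectivity we attach many finite paths to the root. These make the maps we construct onto, while an arbitrary epimorphism cannot kill the root.

Let $\mathcal K$ be the countable set of graphs $K$ with vertex set $\{0,\dots,n-1\}$ for some $n=|K|\in\omega$, including the empty graph. The subgraph of a graph $K$ induced on $\{0,\dots,i-1\}$ is denoted by $K|i$. Fix pairwise distinct primes $p_K,q_K$ for $K\in\mathcal K$.

\begin{definition}
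The rooted tree $T$ has two kinds of nodes. Each node $t$ other than the root has a predecessor $\pi t$, and a countable graph $\Gamma$ gives every node a label $\ell_\Gamma(t)\in\mathcal K$.
\begin{enumerate}
\item Every injective finite sequence $t$ from $\omega$ is a node. The empty sequence is the root $r$, and $\pi$ deletes the last entry. If $t$ has length $n$, then $\ell_\Gamma(t)$ is the graph on $\{0,\dots,n-1\}$ in which $i,i'$ are adjacent iff $t(i),t(i')$ are adjacent in $\Gamma$.
\item For $K\in\mathcal K$, $j\in\omega$ and $1\leq i\leq|K|$ there is a new node $[K,j,i]$ with label $K|i$. Its predecessor is $[K,j,i-1]$ if $i>1$, and $r$ if $i=1$.
\end{enumerate}
\end{definition}

Only the root has the empty label. If $t\neq r$ has label $K$, then $\pi t$ has label $K^-:=K|(|K|-1)$.

\begin{definition}
Let $V$ be the $\Q$-vector space with basis $T$. Put $\pi r=0$ and extend $\pi$ linearly to $V$. Let $A(\Gamma)$ be the subgroup of $V$ generated by the elements
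\[
p_K^{-m}\,t\quad\text{and}\quad q_K^{-m}\,(t-\pi t)\qquad(t\in T,\ K=\ell_\Gamma(t),\ m\in\omega).
\]
Write $V^\Gamma_K$ for the span of the nodes $t$ with $\ell_\Gamma(t)=K$, so that $V=\bigoplus_KV_K^\Gamma$.
\end{definition}

\begin{lemma}\label{div}
If $v$ is divisible in $A(\Gamma)$ by every power of $p_K$, then $v\in V_K^\Gamma$. If $v$ is divisible in $A(\Gamma)$ by every power of $q_K$, then $v=w-\pi w$ for some $w\in V_K^\Gamma$.
\end{lemma}

\begin{proof}
In the first case let $p=p_K$ and $B=\{t:\ell_\Gamma(t)=K\}$. In the second let $p=q_K$ and $B=\{t-\pi t:\ell_\Gamma(t)=K\}$. Since $\pi t$ is either $0$ or a node whose label differs from that of $t$, in both cases $B\cup\{t:\ell_\Gamma(t)\neq K\}$ is a basis of the free abelian group $\Z T$, and hence of $V$.

Let $\lambda\colon V\to\Q$ be the coordinate function of a member of this basis outside $B$. It is integer-valued on $\Z T$ and vanishes on $B$. So it sends every generator of $A(\Gamma)$ into the group of rationals with denominator prime to $p$. In that group only $0$ is divisible by every power of $p$, whence $\lambda(v)=0$. Thus $v$ lies in the span of $B$.
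\end{proof}

\begin{theorem}\label{abred}
For all countable graphs $\Gamma$ and $\Delta$,
\[
\Gamma\sqsubseteq\Delta\iff A(\Delta)\quo A(\Gamma).
\]
\end{theorem}

\begin{proof}
Let $f$ embed $\Gamma$ in $\Delta$. For each nonempty $K\in\mathcal K$ the set $\{t:\ell_\Delta(t)=K\}$ is countable and nonempty; list it as $(t_{K,j})_{j\in\omega}$. Define $h\colon T\to T$ by
\[
h(t)=f\circ t\ \text{ for sequences }t,\qquad h([K,j,i])=\pi^{|K|-i}\,t_{K,j}.
\]
Then $h$ is onto, $\ell_\Delta\circ h=\ell_\Gamma$, and the linear extension of $h$ commutes with $\pi$. This extension therefore maps the generating set of $A(\Gamma)$ onto that of $A(\Delta)$.

\smallskip\noindent
For the converse, let $\varphi\colon A(\Gamma)\to A(\Delta)$ be an epimorphism. Both groups span $V$, so $\varphi$ extends to a linear surjection $V\to V$. Homomorphisms preserve divisibility, so Lemma~\ref{div} gives $\varphi(V_K^\Gamma)\subseteq V_K^\Delta$ for all $K$. The summand with empty label is $\Q r$ on both sides. By surjectivity, $\varphi(r)$ is a nonzero multiple of $r$.

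Let $t\neq r$ and $K=\ell_\Gamma(t)$. By Lemma~\ref{div}, $\varphi(t)-\varphi(\pi t)=w-\pi w$ for some $w\in V_K^\Delta$. Comparing components in $V_K^\Delta$ and $V_{K^-}^\Delta$, we find $w=\varphi(t)$ and
\[
\varphi(\pi t)=\pi\varphi(t).
\]
Now let $v_n$ be the image under $\varphi$ of the sequence $(0,\dots,n-1)$. Then $v_0=\varphi(r)$, $v_n\in V^\Delta_{\Gamma|n}$ and $\pi v_{n+1}=v_n$. By the last equation, every node in the support of $v_n$ is the predecessor of a node in the support of $v_{n+1}$. Starting from $t_0=r$, we can thus choose an infinite branch $t_0,t_1,\dots$ of $T$ with $\ell_\Delta(t_n)=\Gamma|n$. Nodes of the second kind lie on no infinite branch. So the $t_n$ are injective sequences, and their union embeds $\Gamma$ in $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abelian}]
Each label $\ell_\Gamma(t)$ depends on a finite part of $\Gamma$, so $\{\Gamma:v\in A(\Gamma)\}$ is open for every $v\in V$. By Observation~\ref{borel}, $\Gamma\mapsto A(\Gamma)$ is Borel. Given an analytic quasi-order $R$, Fact~\ref{LRfact} yields a Borel reduction $x\mapsto\Gamma_x$ of the \emph{converse} of $R$ to $\sqsubseteq$. By Theorem~\ref{abred},
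\[
x\mathrel{R}y\iff\Gamma_y\sqsubseteq\Gamma_x\iff A(\Gamma_x)\quo A(\Gamma_y).
\]
If $R$ is an equivalence relation, this is also a reduction to bi-epimorphism.
\end{proof}

\end{document}
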